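\documentclass[amssymb,nobibnotes,aps,pra,preprint]{revtex4-1}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A sharp spectral criterion for when nonlinear response determines
the fluctuations seen by quantum light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Signals obtained with quantum light contain correlation functions of matter
that do not appear in the classical response. Mukamel and Dorfman argued that
these carry new information because there is no nonlinear
fluctuation-dissipation relation. We find the exact condition under which such
a relation exists. Among ergodic thermal systems with a given noise spectrum
$S(\omega)$, the causal response functions determine all multipoint
correlation functions if and only if
$\int\ln S(\omega)\,d\omega/(1+\omega^2)=-\infty$. The condition can be read
off from linear absorption. When the integral diverges, as it does for a gap or
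an exponential tail, every quantum signal is fixed, order by order, by the
classical response. For every spectrum for which it converges, we construct two
time-reversal-invariant media that respond identically to classical fields of
any strength but scatter a single photon differently.
\end{abstract}

\maketitle

\section{Introduction}

Photon statistics, entanglement and vacuum modes give quantum light many ways
of interrogating matter \cite{rmp}. A basic question is whether they reveal
properties that classical light misses, or only display the same properties
differently. A classical field measures averages of time-ordered nested
commutators of the dipole operator. A quantum field is sensitive to
anticommutators as well, and these describe spontaneous fluctuations.

Kira \emph{et al.} proposed to obtain quantum signals by averaging laser
measurements over the Glauber-Sudarshan distribution \cite{kira}. Mukamel and
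Dorfman showed that such an average of classical response functions fails
beyond linear order \cite{md}. They noted that $2^n$ matter correlation
functions can enter at order $n$, of which the classical response is one. They
concluded, from the absence of a nonlinear fluctuation-dissipation relation,
that the others are new information. In this discussion a coherent state of a
quantized field must be distinguished from a $c$-number field \cite{reply}. By
the classical response we always mean the average polarization induced by a
$c$-number field.

Later work showed how a quantum probe can measure all $2^n$ functions
\cite{wang19,dong}, and also that certain entangled-photon experiments can be
emulated with laser pulses \cite{ko}. Counting functions does not decide
whether they are independent, since equilibrium relates them through the
Kubo-Martin-Schwinger (KMS) condition. The resulting identities have been
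studied extensively \cite{strat,evans,wangheinz,ge}. From four points onward
they do not express all fluctuations through fully retarded and advanced
functions. Haehl \emph{et al.} showed that nested commutators do form a basis
of thermal correlation functions \cite{haehl}. That basis requires all
orderings of the time arguments, whereas a classical experiment supplies only
the causal one. These results concern algebraic identities at fixed
frequencies. They leave open when the response, known as a function of all its
arguments, determines the fluctuations.

Here we show that the answer is governed by
\begin{equation}\label{eq:Lambda}
\Lambda=\int_{-\infty}^{\infty}\frac{\ln S(\omega)}{1+\omega^2}\,d\omega ,
\end{equation}
where $S$ is the equilibrium noise spectrum of the dipole. This integral is
familiar from the theory of linear prediction \cite{krein,dym}. If
$\Lambda=-\infty$, the classical response of an ergodic thermal system
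determines all its dipole correlation functions. If $\Lambda$ is finite, there
are systems with that spectrum which no classical response measurement can tell
apart, although a third-order quantum signal does. Section~\ref{sec:example}
constructs a medium with this property and calculates its signal.
Section~\ref{sec:criterion} states the general criterion and proves both
directions.

\section{Third-order quantum signal of a medium with linear classical response}
\label{sec:example}

We set $\hbar=1$, fix an inverse temperature $0<\beta<\infty$, and write
$\hat u(\omega)=\int u(x)e^{i\omega x}dx$. A real integrable classical field
$f$ couples to the dipole through $-f(t)V$. If $V(t)$ denotes the freely
evolving dipole, the driven Heisenberg operator is
\begin{equation}\label{eq:dyson}
V_f(t)=V(t)+\sum_{n\ge1}i^n\int_{t>t_1>\dots>t_n}
[\cdots[V(t),V(t_1)],\dots,V(t_n)]\prod_{j=1}^n f(t_j)\,dt_j .
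\end{equation}
The classical response functions are $R_0=\av V$ and
\begin{equation}\label{eq:R}
R_n(t_0,\dots,t_n)=i^n\av{[\cdots[V(t_0),V(t_1)],\dots,V(t_n)]},
\qquad t_0>t_1>\dots>t_n .
\end{equation}
Knowing $R_n$ is equivalent to knowing the susceptibility $\chi^{(n)}$.

Our medium consists of spin-$\frac12$ fermions moving to the right along a
line, with $H_0=\int\psi^\dagger(-i\partial_x)\psi\,dx$ and occupation
$n_F(q)=1/(e^{\beta q}+1)$. Define the smeared spin densities
\begin{equation}
J^a(u)=\frac12\int u(x):\!\psi^\dagger(x)\sigma^a\psi(x)\!:dx,
\qquad a=x,y,z .
\end{equation}
The profiles $u$ belong to the space $H^1$ of functions for which $u$ and $u'$
are square integrable. This space is a Banach algebra of continuous functions.
We have $\av{J^a(u)}=0$ and the standard current algebra
\begin{equation}\label{eq:alg}
[J^a(u),J^b(v)]=i\epsilon_{abc}J^c(uv)-\frac{i}{4\pi}\delta_{ab}\int uv'\,dx .
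\end{equation}
Wick's theorem and $\int n_F(p)[1-n_F(p+q)]dp=q/(1-e^{-\beta q})$ give
\begin{align}
\av{J^a(u)J^b(v)}&=\delta_{ab}\iint u(x)v(y)\,w(x-y)\,dx\,dy,\label{eq:two}\\
w(r)&=\frac1{8\pi^2}\int\frac{q\,e^{iqr}\,dq}{1-e^{-\beta q}}
=-\frac{1}{8\beta^2\sinh^2[\pi(r+i0)/\beta]} .\label{eq:w}
\end{align}

These operators are well defined by the theory of quasi-free second
quantization \cite{lundberg,carey}. Let $v$ be a bounded Hermitian one-particle
operator for which $n_F^{1/2}v(1-n_F)^{1/2}$ is Hilbert-Schmidt. In the thermal
Fock representation \cite{arakiwyss}, its normal-ordered bilinear acts on all
vectors with finitely many quasiparticles and changes their number by at most
two. On each number sector it is bounded in terms of the operator norm and the
Hilbert-Schmidt norm just mentioned. For $v=u\sigma^a/2$, the square of the
latter is $\av{J^a(u)^2}$, so both norms are bounded by a multiple of
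$\|u\|_{H^1}$. Extending to complex profiles by linearity, we obtain
\begin{equation}\label{eq:bound}
|\av{J^{a_1}(u_1)\cdots J^{a_n}(u_n)}|\le C_n(\beta)\prod_j\|u_j\|_{H^1}.
\end{equation}

Choose any real nonzero $h\in H^1$ that vanishes for $x\le0$, for example
$h(x)=xe^{-\gamma x}$ for $x>0$. We couple the field to the $z$ component of
the spin upstream of the origin and to the $x$ component downstream. The freely
evolving dipole is
\begin{equation}\label{eq:V}
V(t)=A(t)+B(t),\qquad A(t)=J^z(h_-^t),\qquad B(t)=J^x(h_+^t),
\end{equation}
where $h_\pm^t(x)=h(\pm(x+t))$. Its noise spectrum, defined by
$\frac12\av{\{V(t),V(0)\}}=\int e^{-i\omega t}S(\omega)d\omega$, follows from
Eq.~(\ref{eq:two}):
\begin{equation}\label{eq:S}
S(\omega)=\frac{\omega\coth(\beta\omega/2)}{8\pi^2}\,|\hat h(\omega)|^2 .
\end{equation}

The series (\ref{eq:dyson}) can be summed. The profile $h_-^t$ is supported in
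$x\le-t$ and $h_+^s$ in $x\ge-s$. For $s<t$ these sets are disjoint, so $B(s)$
commutes with every current whose profile contains the factor $h_-^t$. In
particular $[A(t),V(t_1)]$ is a $c$-number for $t_1<t$, and the series for $A$
ends at first order.

For $B$, the first commutator $i[B(t),V(t_1)]$ is a $c$-number plus
$J^y(h_+^th_-^{t_1})$. Because of the factor $h_-^{t_1}$, the operators
$B(t_j)$ with $j\ge2$ drop out of all further commutators. The operators
$A(t_j)$ act by
\begin{equation}
i[J^x(u),J^z(v)]=J^y(uv),\qquad i[J^y(u),J^z(v)]=-J^x(uv),
\end{equation}
and produce no $c$-numbers. The ordered time integrals at order $n$ therefore
give the profile $h_+^t\Theta^n/n!$, where
\begin{equation}
\Theta(x)=\int_{-\infty}^{\infty} f(s)\,h(-x-s)\,ds .
\end{equation}
We have replaced the upper limit $t$ by $\infty$, which is allowed because
$h_+^th_-^s=0$ for $s>t$. Since $\Theta\in H^1$, the series of profiles
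converges in $H^1$. By Eq.~(\ref{eq:bound}), the operator series then converges
inside all correlation functions. The result is
\begin{equation}\label{eq:exact}
V_f(t)=A(t)+J^x(h_+^t\cos\Theta)+J^y(h_+^t\sin\Theta)
+\int_{-\infty}^tR_1(t,s)f(s)\,ds .
\end{equation}
The three currents have zero mean. Hence $\av{V_f(t)}$ is exactly linear in $f$
at any field strength, and $R_n=0$ for all $n\ge2$.

Now compare with a thermal medium of harmonic oscillators that has the same
spectrum (\ref{eq:S}). It has the same $R_1$ by the linear
fluctuation-dissipation theorem, and it has no nonlinear response. The two
media thus have identical classical responses.

Their noise under illumination is different. A drive shifts the dipole of the
harmonic medium by a $c$-number and leaves its covariance unchanged. In the
fermionic medium it rotates the spins by the angle $\Theta$, which modulates
the transverse noise seen downstream. Equations~(\ref{eq:two}) and
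(\ref{eq:exact}) give the change in covariance,
\begin{align}
\delta C(t,t')&=\av{V_f(t)V_f(t')}-\av{V_f(t)}\av{V_f(t')}-\av{V(t)V(t')}
\notag\\
&=\iint h(x+t)\,h(y+t')\,K(x,y)\,dx\,dy,\label{eq:dC}\\
K(x,y)&=\{\cos[\Theta(x)-\Theta(y)]-1\}\,w(x-y)
=\frac{|\zeta(x)-\zeta(y)|^2}{16\beta^2\sinh^2[\pi(x-y)/\beta]},\notag
\end{align}
where $\zeta=e^{i\Theta}-1\in H^1$. For smooth $\Theta$ the double zero at
$x=y$ removes the singularity of $w$, and the general case follows by
continuity in $H^1$. The kernel $K$ is integrable, because
$\int|\zeta(y+r)-\zeta(y)|^2dy\le r^2\|\zeta'\|_2^2$.

Quantized field modes detect this difference. Couple $V$ with a small constant
$\kappa$ to a continuum of initially empty modes $b_\omega$. To first order the
outgoing mode is $b_\omega+i\kappa\int e^{i\omega t}V_f(t)dt$. After the
emission at $f=0$ is subtracted, the photon number per unit frequency at order
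$\kappa^2$ has two parts. One is radiated by the mean dipole and is common to
both media. The other is $\kappa^2I(\omega)$, with
\begin{equation}
I(\omega)=\iint e^{-i\omega(t-t')}\delta C(t,t')\,dt\,dt'
=|\hat h(\omega)|^2\iint e^{i\omega(x-y)}K(x,y)\,dx\,dy .
\end{equation}
To evaluate it we use
\begin{equation}
\int|\zeta(y+r)-\zeta(y)|^2dy
=\frac1\pi\int|\hat\zeta(\nu)|^2(1-\cos\nu r)\,d\nu,\qquad
\int e^{i\omega r}w(r)\,dr=\frac{\varepsilon(\omega)}{4\pi},
\end{equation}
where $\varepsilon(\omega)=\omega/(e^{\beta\omega}-1)$. For any drive strength
we find
\begin{align}
I(\omega)&=\frac{|\hat h(\omega)|^2}{16\pi^2}
\int|\hat\zeta(\nu)|^2D(\omega,\nu)\,d\nu,\label{eq:I}\\
D(\omega,\nu)&=\varepsilon(\omega+\nu)+\varepsilon(\omega-\nu)
-2\varepsilon(\omega).\notag
\end{align}
The function
$\varepsilon(\omega)=\frac\omega2\coth\frac{\beta\omega}2-\frac\omega2$ is
strictly convex, since $(x\coth x)''=2(x\coth x-1)/\sinh^2x>0$. Thus $D>0$ for
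$\nu\ne0$. Also $\hat h\neq0$ almost everywhere, because $h$ is supported on a
half line \cite{pw}. It follows that $I(\omega)>0$ at almost every frequency
whenever $f\ne0$. For the harmonic medium, $I=0$.

The pump may itself be a quantum mode, with field $u(t)a+u^*(t)a^\dagger$ and a
nonzero integrable pulse shape $u$. At second order in $u$, the change of the
signal relative to an empty pump mode is linear in $\av{a^\dagger a}$,
$\av{a^2}$ and $\av{a^{\dagger2}}$. The coefficients can be read off from
coherent states, since $|\alpha\rangle$ is equivalent to the vacuum together
with the drive $f=\alpha u+\alpha^*u^*$. At this order
$|\hat\zeta|^2=|\hat h\hat f|^2$. For a Fock state of $m$ photons, the signals
of the two media therefore differ by $\kappa^2I_m$, where
\begin{equation}\label{eq:fock}
I_m(\omega)=\frac{m\,|\hat h(\omega)|^2}{8\pi^2}
\int|\hat h(\nu)\hat u(\nu)|^2D(\omega,\nu)\,d\nu .
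\end{equation}
This is a frequency-resolved change of photon number with four field-matter
interactions, the type of signal considered in Ref.~\cite{md}. It is positive
already for one photon, although every nonlinear susceptibility of the medium
vanishes.

The mechanism is that of photon-assisted shot noise. It is well known that an
ideal point contact has an Ohmic mean current and a noise that depends on the
drive \cite{lesovik,reulet}. Such a contact corresponds formally to a step
function $h$, for which $V$ has infinite variance. What we need from
Eq.~(\ref{eq:exact}) is that linearity survives for \emph{every} profile
supported on a half line. The next section shows that this family exhausts the
spectra for which classical response can be ambiguous, up to an added harmonic
background.

\section{Criterion for a nonlinear fluctuation-dissipation relation}
\label{sec:criterion}

We describe matter by its correlation functions
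\begin{equation}
W_n(t_1,\dots,t_n)=\av{V(t_1)\cdots V(t_n)},
\end{equation}
with no restriction on the order of the times. For an initially uncorrelated
field in any quantum state, the term of any signal with $n+1$ interactions is a
sum of integrals of $W_{n+1}$ against known field correlation functions. In
particular, $W_{n+1}$ contains all $2^n$ functions of Ref.~\cite{md}.

Write $V(g)=\int g(t)V(t)dt$, where $g$ is a complex integrable function plus a
finite sum of delta functions. A \emph{polynomial} is a linear combination of
products of such operators. We call $X=V(g)$ \emph{band limited} if $\hat g$ is
smooth and compactly supported. Its time translate $X(z)=V(g(\cdot-z))$ is then
defined and band limited for all complex $z$. The map $z\mapsto g(\cdot-z)$ is
entire with values in $L^1$ and is bounded on horizontal strips.

A \emph{thermal system} is a Hermitian $V(t)$ together with a state, so that
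$\av{Y^\dagger Y}\ge0$ for all polynomials $Y$, subject to two conditions.
First, each $W_n$ is bounded, continuous and invariant under a common shift of
the times. Second, the KMS condition
\begin{equation}\label{eq:kms}
\av{XY}=\av{Y\,X(i\beta)}
\end{equation}
holds for every band-limited $X$ and every polynomial $Y$. This covers any
bounded dipole in a Gibbs state or an infinite-volume equilibrium state, and it
allows unbounded dipoles. The system is \emph{ergodic} if
\begin{equation}\label{eq:erg}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\av{Y\,Z(t)}\,dt=\av Y\av Z
\end{equation}
for all polynomials $Y,Z$. It is \emph{time-reversal invariant} if
$W_n(t_1,\dots,t_n)=W_n(-t_n,\dots,-t_1)$.

The noise spectrum is in general a finite, even, positive measure $\mu$,
defined by $\frac12\av{\{V(t),V(0)\}}=\int e^{-i\omega t}\mu(d\omega)$. We let
$S$ be the density of its absolutely continuous part. Since $\ln S\le S$, the
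integral (\ref{eq:Lambda}) is either finite or $-\infty$. The linear
fluctuation-dissipation theorem reads
\begin{equation}\label{eq:fdt}
R_1(t,0)=2\int\sin(\omega t)\tanh(\beta\omega/2)\,\mu(d\omega).
\end{equation}
Thus $R_1$ determines $\mu$ away from $\omega=0$, and so it determines $S$ and
$\Lambda$.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $0<\beta<\infty$.}

\emph{(a) Suppose that two thermal systems have the same $R_1$ and that
$\Lambda=-\infty$. If both are ergodic and have the same $R_0,\dots,R_n$, then
they have the same $W_1,\dots,W_{n+1}$. Without ergodicity, equality of $R_n$
still implies that the Fourier transforms of $W_{n+1}$ agree outside the
hyperplanes on which a nonempty proper subset of the frequencies sums to zero.}

\emph{(b) Let $\mu$ be any finite, even, positive measure without atoms for
which $\Lambda>-\infty$. There are two ergodic, time-reversal-invariant thermal
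systems with noise spectrum $\mu$ that have the same $R_n$ for every $n$ but
different $W_4$. Both have exactly linear classical response. Their
single-photon scattering spectra differ at almost every frequency.}
\medskip

The proof uses two classical results of harmonic analysis.

\emph{Krein's theorem} \cite{krein,dym}. Let $\rho$ be a finite positive
measure on the line whose absolutely continuous part has density $p$. The
functions $e^{i\omega t}$, with $t$ ranging over a half line, span a dense
subspace of $L^2(\rho)$ if and only if
$\int\ln p(\omega)\,d\omega/(1+\omega^2)=-\infty$.

\emph{The Paley-Wiener theorem} \cite{pw,dym}. Let $G\ge0$ be integrable, with
$\int|\ln G(\omega)|\,d\omega/(1+\omega^2)<\infty$. Then $G=|\hat h|^2$ almost
everywhere for some $h\in L^2$ that vanishes for $x<0$. If $G$ is even, $h$ can
be chosen real.

\medskip
\emph{Proof of (a), first step: removing the time ordering.}
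Let $\Delta\av{\cdot}$ denote the difference between the averages of the same
polynomial in the two systems, whose spectra are $\mu$ and $\mu'$. Assume that
$R_n$ is the same in both. We show, by descending induction on $k=n,\dots,0$,
that
\begin{equation}\label{eq:Pk}
\Delta\av{[\cdots[[\cdots[V(t_0),V(t_1)],\dots,V(t_k)],X_{k+1}],\dots,X_n]}=0
\end{equation}
for all $t_0>\dots>t_k$ and all band-limited $X_{k+1},\dots,X_n$. For $k=n$
this is the assumption.

Suppose that Eq.~(\ref{eq:Pk}) holds for some $k\ge1$. Fix
$t_0>\dots>t_{k-1}$ and the $X_j$. Let $M$ be the nested commutator of
$V(t_0),\dots,V(t_{k-1})$, and consider the linear functional
\begin{equation}
\ell(g)=\Delta\av{[\cdots[[M,V(g)],X_{k+1}],\dots,X_n]} .
\end{equation}
Put $Y=V(g)$. Expanding the commutators gives finitely many terms of the forms
$\av{PMYQ}$ and $\av{PYMQ}$, where $P$ and $Q$ are possibly empty products of
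the $X_j$. Since these factors are band limited, Eq.~(\ref{eq:kms}) lets us
bring $Y$ to one end:
\begin{equation}
\av{PMYQ}=\av{Q(-i\beta)PM\,Y},\qquad \av{PYMQ}=\av{Y\,MQP(i\beta)} .
\end{equation}
By the Cauchy-Schwarz inequality, these terms are bounded by constants times
$\av{Y^\dagger Y}^{1/2}$ and $\av{YY^\dagger}^{1/2}$, respectively. The
constants do not depend on $g$. Moreover,
$\av{Y^\dagger Y}+\av{YY^\dagger}=2\int|\hat g|^2d\mu$. Applying this in both
systems gives
\begin{equation}\label{eq:cont}
|\ell(g)|\le C\,\|\hat g\|_{L^2(\mu+\mu')} .
\end{equation}

By the induction hypothesis, $\ell$ vanishes on delta functions at times
$t<t_{k-1}$, for which $\hat g=e^{i\omega t}$. The measure $\mu+\mu'$ has
absolutely continuous density $2S$. By Krein's theorem these exponentials span
a dense subspace of $L^2(\mu+\mu')$, so Eq.~(\ref{eq:cont}) forces $\ell(g)=0$
for every $g$. Taking $V(g)=X_k$ band limited proves Eq.~(\ref{eq:Pk}) for
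$k-1$.

At $k=0$ the time $t_0$ is unrestricted, and we can integrate over it. With the
notation $L_0=X_0$ and $L_k=[L_{k-1},X_k]$, we have shown that
\begin{equation}\label{eq:Ln}
\Delta\av{L_n}=0\quad\text{for all band-limited }X_0,\dots,X_n .
\end{equation}

\emph{Second step: from commutators to products.}
This step is a time-domain form of the completeness of nested commutators
\cite{haehl}. We give a proof that also controls the zero-frequency terms. Let
$1\le k\le n$ and $Q=X_k\cdots X_n$. For $k\le j\le n$ define
\begin{equation}
Z_j=X_{j+1}\cdots X_n\,X_k(i\beta)\cdots X_{j-1}(i\beta).
\end{equation}
Equation~(\ref{eq:kms}) gives
$\av{[L_{k-1},X_j]Z_j}=\av{L_{k-1}X_jZ_j}-\av{L_{k-1}Z_jX_j(i\beta)}$. Since
$Z_jX_j(i\beta)=X_{j+1}Z_{j+1}$ for $j<n$, the sum over $j$ telescopes:
\begin{equation}\label{eq:tele}
\av{L_{k-1}Q}-\av{L_{k-1}Q(i\beta)}=\sum_{j=k}^n\av{[L_{k-1},X_j]\,Z_j}.
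\end{equation}

Consider first the ergodic case. We use induction on $n$, starting from
$W_1=R_0$, and so may assume that $W_1,\dots,W_n$ agree. We show, by descending
induction on $k$, that
\begin{equation}\label{eq:Ck}
\Delta\av{L_kX_{k+1}\cdots X_n}=0
\quad\text{for all band-limited }X_0,\dots,X_n .
\end{equation}
For $k=n$ this is Eq.~(\ref{eq:Ln}). Suppose that it holds for some $k\ge1$,
and set $F(z)=\Delta\av{L_{k-1}Q(z)}$. This function is entire and bounded on
horizontal strips. Apply Eq.~(\ref{eq:tele}) to $X_k(z),\dots,X_n(z)$ in both
systems. Every term on the right has the form in Eq.~(\ref{eq:Ck}), so
$F(z)=F(z+i\beta)$. Thus $F$ is bounded in the whole plane, and it is constant
by Liouville's theorem.

The constant equals the time average of $F$. By Eq.~(\ref{eq:erg}), this is the
difference of $\av{L_{k-1}}\av Q$ between the two systems. Each factor contains
at most $n$ dipole operators, so the difference vanishes. Hence $F(0)=0$, which
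is Eq.~(\ref{eq:Ck}) for $k-1$. At $k=0$ we obtain $\Delta\av{X_0\cdots X_n}=0$.
Band-limited functions are dense in $L^1$, and $W_{n+1}$ is bounded and
continuous. Therefore $W_{n+1}$ is the same in both systems.

Without ergodicity, take $X_j=V(g_j)$ such that
$0\notin\sum_{j\in\mathcal J}\operatorname{supp}\hat g_j$ for every nonempty
$\mathcal J\subset\{1,\dots,n\}$. This restriction is preserved by the
permutations and complex time shifts that occur in Eq.~(\ref{eq:tele}). The
same induction on $k$ shows that $F$ is constant. Its Fourier spectrum now
excludes zero, so again $F=0$. Every point outside the stated hyperplanes has a
neighborhood that is a product of intervals satisfying the restriction. The
Fourier transforms of $W_{n+1}$ therefore agree there. This proves (a).

\medskip
\emph{Proof of (b).}
We first check that the two media of Sec.~\ref{sec:example} are ergodic,
time-reversal-invariant thermal systems.

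The harmonic medium with spectrum $\mu$ is the Gaussian state with zero mean
and
\begin{equation}
W_2(t,0)=\int\frac{2e^{-i\omega t}}{1+e^{-\beta\omega}}\,\mu(d\omega).
\end{equation}
Wick's theorem shows that it is thermal and time-reversal invariant. Each term
of $\av{YZ(t)}-\av Y\av Z$ contains a contraction between $Y$ and $Z(t)$. If
$\mu$ has no atoms, that contraction is the Fourier transform of a finite
measure without atoms. By Wiener's lemma its modulus has zero time average, so
the medium is ergodic.

For the fermionic medium, the $W_n$ are bounded and continuous by
Eq.~(\ref{eq:bound}). The KMS condition follows from Wick's theorem and
$n_F(q)=e^{-\beta q}[1-n_F(q)]$. In the thermal Fock representation the
quasiparticle energies have absolutely continuous spectrum. The time evolution
therefore converges weakly to the projector on the thermal vacuum, and
$\av{YZ(t)}\to\av Y\av Z$ as $|t|\to\infty$. The antiunitary one-particle map
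$\phi(x)\mapsto2^{-1/2}(\sigma^x+\sigma^z)\phi^*(-x)$ commutes with
$-i\partial_x$ and exchanges $A(0)$ with $B(0)$. This gives time-reversal
invariance.

Now let $\mu$ satisfy the assumptions of (b), and define
\begin{equation}
S_0(\omega)=\frac{S(\omega)}{1+|\omega|},\qquad
G(\omega)=8\pi^2\,\frac{\tanh(\beta\omega/2)}{\omega}\,S_0(\omega).
\end{equation}
The function $(1+\omega^2)G$ lies between two positive constant multiples of
$S$. Since $\Lambda$ is finite, the Paley-Wiener theorem gives a real nonzero
$h$, vanishing for $x<0$, with $|\hat h|^2=G$. Since $S$ is integrable,
$h\in H^1$. By Eq.~(\ref{eq:S}), the fermionic medium with this profile has
spectrum $S_0$.

For the first system, add to its dipole the dipole of an independent harmonic
medium with spectrum $\mu(d\omega)-S_0(\omega)d\omega$. This measure is
positive, even and without atoms. The sum is thermal and time-reversal
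invariant, and its spectrum is $\mu$. It is ergodic because its correlations
are sums of products of bounded factors, one of which converges as
$|t|\to\infty$ while the other converges on time average. For the second system,
take the harmonic medium with spectrum $\mu$.

Both systems have $R_0=0$, and they have the same $R_1$ by Eq.~(\ref{eq:fdt}).
Both have $R_n=0$ for $n\ge2$, since the responses of independent parts add.
The harmonic parts do not contribute to $\delta C$. The single-photon signals
therefore differ by $\kappa^2I_1(\omega)$, which by Eq.~(\ref{eq:fock}) is
positive almost everywhere. This signal is a linear functional of $W_4$, so the
two $W_4$ differ. This proves (b). \hfill$\square$

\medskip
The theorem has a simple interpretation. When $\Lambda=-\infty$, the dipole at
any time is a mean-square limit of linear combinations of its values in the
remote past. The coefficients can be chosen from the noise spectrum alone. An
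interaction that occurs too late to be causal can then be replaced by early
ones, and Eq.~(\ref{eq:tele}) converts the resulting commutators into
fluctuations. This reconstruction is nonlocal in frequency, so it is consistent
with the absence of algebraic identities \cite{strat,ge}. It also differs from
the Glauber-Sudarshan average that was ruled out in Ref.~\cite{md}. When
$\Lambda$ is finite, the dipole has a component that cannot be predicted
linearly from its past. In our example this component is carried by the
incoming fermions.

The criterion is easy to apply. We have $\Lambda=-\infty$ whenever $S$ vanishes
on a set of positive measure, as it does for an exact transparency window or a
discrete spectrum. The same is true if $\int e^{c|\omega|}d\mu<\infty$ for some
$c>0$, because $\ln S\le Se^{c|\omega|}-c|\omega|$. This includes any local
observable of a spin lattice with uniformly bounded finite-range interactions,
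for which $V(t)$ is analytic in a strip \cite{br}. For ergodic systems in these
classes, $\av V$, $\chi^{(1)}$, $\chi^{(2)}$ and $\chi^{(3)}$ fix every
third-order quantum signal. On the other hand, $\Lambda$ is finite for
Lorentzian lines. If $\ln S$ is locally integrable and
$-\ln S\sim|\omega|/\ln^s|\omega|$ at high frequency, then $\Lambda=-\infty$
exactly when $s\le1$.

Comparison with a harmonic medium gives a further consequence. Among ergodic
thermal systems with a given spectrum without atoms, the vanishing of all
nonlinear susceptibilities forces Gaussian statistics if and only if
$\Lambda=-\infty$.

An isolated molecule with finitely many levels is in general not ergodic. Part
(a) then shows that its classical response can miss only terms in which a
partial sum of frequencies vanishes. Such an exception is unavoidable even at
linear order. Adding to $V$ an independent conserved variable with zero mean
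changes $W_2$ and leaves every $R_n$ unchanged.

\section{Conclusions}

Among ergodic thermal systems with a given linear spectrum, the classical
response determines the fluctuations at all orders exactly when the logarithmic
integral (\ref{eq:Lambda}) diverges. In that case the additional correlation
functions identified by Mukamel and Dorfman are all fixed by the classical
response. When the integral converges, their conclusion holds in a strong form.
There are then media that agree in their response to every classical field, yet
differ in a signal produced by one photon. No processing of classical response
data can recover that signal for both.

The theorem concerns exact data at nonzero temperature. We have not bounded the
sensitivity of the reconstruction to measurement noise, so quantum light may
retain a large practical advantage when $\Lambda=-\infty$. Part (b) provides an
ambiguous pair, with unbounded dipoles, for every admissible spectrum. It does
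not assert that every material with finite $\Lambda$ has such a partner.

\begin{thebibliography}{99}
\bibitem{rmp} K. E. Dorfman, F. Schlawin, and S. Mukamel, Rev. Mod. Phys.
\textbf{88}, 045008 (2016).
\bibitem{kira} M. Kira, S. W. Koch, R. P. Smith, A. E. Hunter, and S. T.
Cundiff, Nat. Phys. \textbf{7}, 799 (2011).
\bibitem{md} S. Mukamel and K. E. Dorfman, Phys. Rev. A \textbf{91}, 053844
(2015); arXiv:1505.00894.
\bibitem{reply} S. Mukamel and K. E. Dorfman, Phys. Rev. A \textbf{92}, 057802
(2015).
\bibitem{wang19} P. Wang, C. Chen, X. Peng, J. Wrachtrup, and R.-B. Liu, Phys.
Rev. Lett. \textbf{123}, 050603 (2019).
\bibitem{dong} W. Dong, A. G. Green, V. Vedral, and J. Sun, \emph{Quantum probe
advantage in learning many-body systems}, arXiv:2607.11829.
\bibitem{ko} L. Ko, R. L. Cook, and K. B. Whaley, J. Phys. Chem. Lett.
\textbf{14}, 8050 (2023).
\bibitem{strat} R. L. Stratonovich, \emph{Nonlinear Nonequilibrium
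Thermodynamics I} (Springer, Berlin, 1992).
\bibitem{evans} T. S. Evans, Nucl. Phys. B \textbf{374}, 340 (1992).
\bibitem{wangheinz} E. Wang and U. Heinz, Phys. Rev. D \textbf{66}, 025008
(2002); arXiv:hep-th/9809016.
\bibitem{ge} A. Ge, J. Halbinger, S.-S. B. Lee, J. von Delft, and F. B. Kugler,
\emph{Analytic continuation of multipoint correlation functions},
arXiv:2311.11389, Sec.~6.2.4.
\bibitem{haehl} F. M. Haehl, R. Loganayagam, P. Narayan, A. A. Nizami, and M.
Rangamani, J. High Energy Phys. 12 (2017) 154; arXiv:1706.08956.
\bibitem{krein} M. G. Krein, Dokl. Akad. Nauk SSSR \textbf{46}, 91 (1945).
\bibitem{dym} H. Dym and H. P. McKean, \emph{Gaussian Processes, Function
Theory, and the Inverse Spectral Problem} (Academic, New York, 1976).
\bibitem{lundberg} L.-E. Lundberg, Commun. Math. Phys. \textbf{50}, 103 (1976).
\bibitem{carey} A. L. Carey and S. N. M. Ruijsenaars, Acta Appl. Math.
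\textbf{10}, 1 (1987).
\bibitem{arakiwyss} H. Araki and W. Wyss, Helv. Phys. Acta \textbf{37}, 136
(1964).
\bibitem{pw} R. E. A. C. Paley and N. Wiener, \emph{Fourier Transforms in the
Complex Domain} (American Mathematical Society, New York, 1934), Theorem XII.
\bibitem{lesovik} G. B. Lesovik and L. S. Levitov, Phys. Rev. Lett.
\textbf{72}, 538 (1994).
\bibitem{reulet} J.-C. Forgues, G. Gasse, C. Lupien, and B. Reulet, C. R. Phys.
\textbf{17}, 718 (2016); arXiv:1612.06337.
\bibitem{br} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 2}, 2nd ed. (Springer, Berlin, 1997), Sec.~6.2.1.
\end{thebibliography}

\end{document}
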